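\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title[A short proof of planar shock stability]{A short proof of the uniqueness and
stability of planar shocks in the vanishing viscosity limit of 2D compressible
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

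\begin{document}

\begin{abstract}
Chen, Cheng, Vasseur and Wang [arXiv:2610.10341] constructed global weak solutions in
$\R\times\T$ to the barotropic Navier-Stokes equations with viscosity proportional to
the density. They proved that a small planar Euler shock is unique and stable among the
inviscid limits of these solutions when the data are nearly planar. We give short
proofs of both results. The weak solutions are built directly in the channel, from a
Galerkin scheme with one drag term. The $a$-contraction theorem of Kang and Vasseur
[Invent.\ Math.\ (2021)] is replaced by a one-page computation: when each level of a
comparison profile is moved by an explicit ordinary differential equation, a functional
of Mei and Yuan [arXiv:2612.44982] decreases by the arithmetic-geometric mean
inequality. The shock may have any amplitude.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=\R\times\T$, where $\T=\R/\mathbb Z$. We study the barotropic Navier-Stokes
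system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\qquad (t,x_1,x_2)\in\R^+\times\Omega,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=\dv(2\nu\rho\,\D u),
\end{array}\right.
\end{equation}
with $\D u=\frac12(\nabla u+\nabla u^T)$, $p(\rho)=\rho^\gamma$, $1<\gamma\le2$ and
$\nu>0$. The choice $\gamma=2$ gives the viscous shallow water equations, and $\nu=0$
gives the isentropic Euler equations.

The existence theory for \eqref{NS} rests on the entropy of Bresch and Desjardins
\cite{BD}. Global weak solutions were obtained by Vasseur and Yu \cite{VY} and by Li and
Xin \cite{LX}. Bresch, Desjardins and Zatorska \cite{BDZ} rewrote the system with two
velocities, Bresch, Noble and Vila \cite{BNV} found the corresponding relative entropy,
and Lacroix-Violet and Vasseur \cite{LV} introduced renormalization in the velocity. We
use all three of these ideas.

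For the 2D Euler equations, Riemann data containing a shock have infinitely many entropy
solutions \cite{CDK,KM}, so one asks which of them are limits of solutions to
\eqref{NS}. In one dimension, Kang and Vasseur \cite{KV} proved by the $a$-contraction
method that small shocks are unique and stable among inviscid limits. Mei and Yuan
\cite{MY} recently removed the restriction on the amplitude by a variational argument;
see also \cite{Orb}. Chen, Cheng, Vasseur and Wang \cite{CCVW} proved the first 2D
result of this kind, for nearly planar data, with the theorem of \cite{KV} as an input.

Our purpose is to reprove the two theorems of \cite{CCVW} by a short argument that also
proves the one-dimensional stability estimate. Apart from textbook facts, the only
result quoted without proof is the existence of smooth one-dimensional solutions at
fixed viscosity (Proposition~\ref{prop:KV}).

A planar entropy shock of speed $\sigma$ is a function $(\hat\rho,\hat u)(x_1-\sigma t)$,
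where $(\hat\rho,\hat u)(x_1)=(\rho_\pm,u_{1,\pm},0)$ for $\pm x_1>0$, $\rho_\pm>0$, and
\begin{equation}\label{RH}
[\rho u_1]=\sigma[\rho],\qquad [\rho u_1^2+p]=\sigma[\rho u_1],\qquad [u_1]<0 .
\end{equation}
Here $[f]=f_+-f_-$. The amplitude of the shock is $\eps=|\rho_+-\rho_-|>0$.

\subsection{Main results}
To a pair $(\rho,u)$ we attach the velocities
\[
w=\nu\nabla\ln\rho,\qquad v=u+w,\qquad h=u+2w .
\]
In the presence of vacuum, the first formula means $\sqrt\rho\,w=2\nu\nabla\sqrt\rho$.
Bars and indices on $(\rho,u)$ carry over to $v,w,h$. Set
\[
F(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad
F(\rho|r)=F(\rho)-F(r)-F'(r)(\rho-r),\qquad
\eta(\rho,h|r,k)=\rho\frac{|h-k|^2}{2}+F(\rho|r).
\]
The relative $\frac12$-entropy of two pairs is
\[
\cE(\rho,u|\bar\rho,\bar u)=\int_\Omega\Big(\rho\frac{|v-\bar v|^2+|w-\bar w|^2}{2}
+F(\rho|\bar\rho)\Big)dx .
\]
Given far fields $\rho_\pm>0$ and $u_\pm\in\R^2$, fix a smooth function
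$(\tilde\rho,\tilde u)(x_1)$ with monotone components, equal to $(\rho_\pm,u_\pm)$ for
$\pm x_1\ge1$.

\begin{definition}\label{def:data}
Data $(\rho_0,u_0)$ with $\rho_0\ge0$ and $\sqrt{\rho_0}\in H^1_\loc(\Omega)$ are
\emph{suitable} if their means $(\bar\rho_0,\bar u_0)=\int_\T(\rho_0,u_0)\,dx_2$ satisfy
\[
(\bar\rho_0,\bar u_0)-(\tilde\rho,\tilde u)\in H^6(\R),\qquad \inf\bar\rho_0>0,\qquad
2\nu|\partial_1\bar u_{0,1}|\le\bar\rho_0^{\,\gamma-1},\qquad
\cE(\rho_0,u_0|\bar\rho_0,\bar u_0)<\infty .
\]
\end{definition}

The first theorem provides the solutions.

\begin{theorem}\label{thm1}
Fix $\nu>0$, any far fields, and suitable data. Then \eqref{NS} has a unique global
planar strong solution $(\bar\rho,\bar u)(t,x_1)$ with data $(\bar\rho_0,\bar u_0)$. It
also has a global weak solution $(\rho,u)$ with data $(\rho_0,u_0)$, in the sense of
Definition~\ref{def:weak}, such that for all $t\ge0$
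\begin{equation}\label{WS}
\cE(\rho,u|\bar\rho,\bar u)(t)\le
\exp\Big(C_\gamma\int_0^tA\,d\tau\Big)\,\cE(\rho_0,u_0|\bar\rho_0,\bar u_0).
\end{equation}
Here $C_\gamma$ depends only on $\gamma$, and
$A(t)=\|\partial_1\bar v\|_\infty+\|\partial_1\bar w\|_\infty
+\nu\|\partial_1\ln\bar\rho\|_\infty^2$.
\end{theorem}

The second theorem is the selection principle.

\begin{theorem}\label{thm2}
For $\gamma\in(1,2]$ and $N\ge1$ there is an integer $j=j(\gamma,N)$ with the following
property. Take any shock \eqref{RH}, any $E_0\ge0$, and a sequence of suitable data,
indexed by $\nu\to0$, such that
\begin{gather}
\limsup_{\nu\to0}\int_\R\eta(\bar\rho_0^\nu,\bar u_0^\nu|\hat\rho,\hat u)\,dx_1=E_0,
\qquad
\lim_{\nu\to0}\nu^2\int_\R\bar\rho_0^\nu|\partial_1\ln\bar\rho_0^\nu|^2dx_1=0,
\label{H1}\\
\|(\bar\rho_0^\nu,\bar u_0^\nu)-(\tilde\rho,\tilde u)\|_{H^6(\R)}\le\nu^{-N},\qquad
\bar\rho_0^\nu\ge\nu^N,\label{H2}\\
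\cE(\rho_0^\nu,u_0^\nu|\bar\rho_0^\nu,\bar u_0^\nu)\le\exp(-\nu^{-j}).\label{H3}
\end{gather}
Let $(\rho^\nu,u^\nu)$ be any corresponding weak solutions satisfying \eqref{WS}, and
let $T>0$. With $(\hat\rho,\hat u)$ evaluated at $x_1-\sigma t$,
\begin{equation}\label{main1}
\limsup_{\nu\to0}\ \sup_{t\le T}\int_\Omega\eta(\rho^\nu,h^\nu|\hat\rho,\hat u)\,dx
\le C\big(E_0+\eps\sqrt{E_0}\big).
\end{equation}
Along a subsequence, on $[0,T]\times\Omega$,
\begin{equation}\label{main2}
\sqrt{\rho^\nu}\rightharpoonup\sqrt{\rho_\infty}\ \text{ in }L^{2\gamma}_\loc,\qquad
\sqrt{\rho^\nu}\,h^\nu\rightharpoonup\Lambda_\infty\ \text{ in }L^2_\loc,\qquad
\sqrt{\rho^\nu}\,u^\nu\rightharpoonup\Lambda_\infty\ \text{ in }H^{-1}_\loc,
\end{equation}
and for almost every $t\le T$
\begin{equation}\label{main3}
\int_\Omega\Big(\frac12\big|\Lambda_\infty-\sqrt{\rho_\infty}\,\hat u\big|^2
+F(\rho_\infty|\hat\rho)\Big)dx\le C\big(E_0+\eps\sqrt{E_0}\big).
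\end{equation}
The constant $C$ depends only on $\gamma$, $T$ and an upper bound for $\rho_\pm$,
$1/\rho_\pm$, $|u_{1,\pm}|$. In particular, if $E_0=0$ the planar shock is the only
inviscid limit.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{CCVW} concerns $N=1$ and small $\eps$. It gives \eqref{main2}, and
\eqref{main3} with right-hand side $C(E_0+\sqrt{E_0})$ for a shock located at some
$X_\infty(t)$ with $|X_\infty(t)-\sigma t|\le C\eps^{-2}(E_0+\sqrt{E_0})$. It thus
follows from Theorem~\ref{thm2} with $X_\infty(t)=\sigma t$. The weak limit
$\Lambda_\infty$ is written there as $\sqrt{\rho_\infty}\,u_\infty$, which defines
$u_\infty$ outside the vacuum.
\end{remark}

\begin{remark}
Two details differ from the printed statements in \cite{CCVW}. The lower bound on the
density appears there as $\bar\rho_0^\nu\ge1/\nu$. This conflicts with the far fields
for small $\nu$, so \eqref{H2} asks for less. Also, the constant in the exponent of
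\eqref{WS} is not displayed there, although the Gronwall argument of \cite{CCVW}
produces one as well.
\end{remark}

Section~\ref{sec:ideas} describes the method. Theorem~\ref{thm1} is proved in
Section~\ref{sec:weak} and Theorem~\ref{thm2} in Section~\ref{sec:limit}.
Appendix~\ref{app} bounds the planar solution by powers of $1/\nu$.

\section{Ideas of the proof}\label{sec:ideas}

We keep the plan of \cite{CCVW}: the weak solution is compared with the planar solution,
and the planar solution with the shock. Both comparisons are carried out differently.

\medskip
\underline{\textbf{Construction of the weak solutions}.}
The construction in \cite{CCVW} starts from solutions of the quantum Navier-Stokes
equations with two drag terms on large tori. It needs a periodization of the data and
estimates uniform in the period. We work in $\Omega$ from the start. As in
\cite{BDZ,BVY}, we apply the Galerkin method to $v$, for which the mass equation is
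parabolic:
\[
\rho_t+\dv(\rho v)=\nu\Delta\rho .
\]
Our unknown is $\zeta=v-\bar v$. It is an admissible test function, so \eqref{WS} already
holds for the Galerkin solutions. The only regularization is the drag
$\delta|\zeta|^4\zeta$. It places the drift in $L^\infty+L^6_{t,x}$, and Duhamel's
formula then bounds $\rho$ and $1/\rho$. With these bounds, the renormalization of
\cite{LV} reduces to the chain rule.

\medskip
\underline{\textbf{Stability of the shock}.}
In the mass coordinate $y$, we compare the planar solution with a monotone profile
$r(t,y)$ whose shape may change. (For scalar laws, monotone comparison profiles were
used by Serre \cite{Se}.) The distance is measured by the functional of Mei and Yuan
\cite{MY}: the relative entropy divided by $p(r)$, plus a logarithmic cost for the
spacing of the levels of $r$. They minimize it over all profiles at each time and prove
that the minimum decreases. This requires constructing the minimizers, deriving their
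Euler-Lagrange equation and differentiating the minimum \cite[Sections 5, 6, 11]{MY}.

Our observation is that no minimization is needed. It is enough to move the level
$\{r=\lambda\}$ with the speed
\[
-c\,(\rho/\lambda)^{\gamma+1},
\]
where $c$ is the mass flux through the shock. The levels never cross, the variation of
the logarithmic cost cancels the viscous term that has no sign, and what remains is
pointwise nonpositive. As in \cite{MY}, the dissipation consists of a gradient square, a
velocity square and convexity remainders. Since the initial profile is ours to choose,
we take it constant outside a short interval. Viscous shock profiles and Poincar\'e
inequalities are not used.

Finally, in the variables $(\rho^{\gamma/2},\sqrt\rho\,h)$ the relative entropy is
comparable to a squared Euclidean distance. The two comparisons are therefore joined by
the triangle inequality.

\section{Weak solutions in $\R\times\T$}\label{sec:weak}

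In this section $\nu$ is fixed. We write $(\nabla u)_{ij}=\partial_ju_i$,
$(a\otimes b)_{ij}=a_ib_j$, $(\dv B)_i=\partial_jB_{ij}$ and
$D_t=\partial_t+u\cdot\nabla$. Norms in time are taken over an arbitrary bounded
interval $[0,T]$, and subsequences are chosen diagonally in $T$ and in compact subsets
of $\Omega$.

\subsection{Definition and preliminaries}

\begin{definition}\label{def:weak}
A pair $(\rho,u)$ with $\rho\ge0$ is a \emph{weak solution} with data $(\rho_0,u_0)$ if:
\begin{enumerate}
\item $\cE(\rho,u|\tilde\rho,\tilde u)$ is bounded on bounded time intervals;
\item there is $\cT\in L^2_\loc([0,\infty)\times\Omega)$ with
\begin{equation}\label{T}
\sqrt\rho\,\cT=\nabla(\rho u)-2\sqrt\rho\,u\otimes\nabla\sqrt\rho,
\end{equation}
and \eqref{NS} holds in distributions when $\rho\nabla u$ is read as $\sqrt\rho\,\cT$;
\item $(\rho,\rho u)$ is continuous from $[0,\infty)$ to $\mathcal D'(\Omega)$ and equals
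$(\rho_0,\rho_0u_0)$ at $t=0$.
\end{enumerate}
\end{definition}

Since $\rho w=\nu\nabla\rho$, the gradient of the mass equation and \eqref{T} give
\begin{equation}\label{weq}
(\rho w)_t+\dv(\rho w\otimes u)=-\nu\dv(\rho\nabla u^T).
\end{equation}
The momentum equation is therefore equivalent to
\begin{equation}\label{veq}
(\rho v)_t+\dv(\rho v\otimes u)+\nabla p=\nu\dv(\rho\nabla u).
\end{equation}
Also $\rho w$ and $\rho v$ attain their initial values by (3). So these are
$\frac12$-entropy weak solutions in the sense of \cite{CCVW}.

For functions of $(t,x)=(t,x_1)$, system \eqref{NS} reads
\begin{gather}
\rho_t+(\rho u_1)_x=0,\qquad (\rho u_1)_t+(\rho u_1^2+p)_x=2\nu(\rho u_{1,x})_x,
\label{1D}\\
\rho(u_{2,t}+u_1u_{2,x})=\nu(\rho u_{2,x})_x .\label{1Db}
\end{gather}
The next statement is \cite[Theorem 1.1]{KVex} with $\alpha=1$ and $k=6$, after
rescaling $(t,x)$ by $2\nu$.

\begin{proposition}[Kang-Vasseur]\label{prop:KV}
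Let $1<\gamma\le2$, $(\bar\rho_0-\tilde\rho,\bar u_{0,1}-\tilde u_1)\in H^6(\R)$,
$\inf\bar\rho_0>0$ and $2\nu\partial_x\bar u_{0,1}\le\bar\rho_0^{\,\gamma-1}$. Then
\eqref{1D} has a unique global solution such that, on bounded time intervals,
$\bar\rho-\tilde\rho\in L^\infty H^6$,
$\bar u_1-\tilde u_1\in L^\infty H^6\cap L^2H^7$ and $\inf\bar\rho>0$.
\end{proposition}

Equation \eqref{1Db} is then a linear heat equation with drift in
$\tilde u_1+L^\infty H^5$. It has a unique solution with
$\bar u_2-\tilde u_2\in L^\infty H^6$. This gives the planar strong solution of
Theorem~\ref{thm1}.

We need two elementary lemmas. For vectors $h$ of any dimension, put
$Z(\rho,h)=(\rho^{\gamma/2},\sqrt\rho\,h)$.

\begin{lemma}\label{lem:Z}
Let $K^{-1}\le r\le K$, $|k|\le K$, $\rho\ge0$ and $\eta=\eta(\rho,h|r,k)$. Then
\begin{equation}\label{Z1}
(C_\gamma K^3)^{-1}\eta\le|Z(\rho,h)-Z(r,k)|^2\le C_\gamma K^3\eta .
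\end{equation}
Moreover, with $C=C(\gamma,K)$,
\begin{gather}
C^{-1}F(\rho|r)\le|\sqrt\rho-\sqrt r|^2+|\sqrt\rho-\sqrt r|^{2\gamma}\le CF(\rho|r),
\label{Z2}\\
|\rho-r|+|\rho h-rk|\le C(\eta+\sqrt\eta),\qquad 1\le C(\rho+\eta).\label{Z3}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=\rho/r$, so that $F(\rho|r)=r^\gamma F(z|1)$. The three functions $F(z|1)$,
$(z^{\gamma/2}-1)^2$ and $|\sqrt z-1|^2+|\sqrt z-1|^{2\gamma}$ vanish only at $z=1$, to
exactly second order, and grow like $z^\gamma$. Hence they are comparable on
$[0,\infty)$. This gives \eqref{Z2} and
$|\sqrt\rho-\sqrt r|^2\le C_\gamma KF(\rho|r)$. Now \eqref{Z1} follows from
\[
\sqrt\rho\,h-\sqrt r\,k=\sqrt\rho\,(h-k)+(\sqrt\rho-\sqrt r)k .
\]
For \eqref{Z3}, write $\rho=\sqrt\rho\cdot\sqrt\rho$ and
$\rho h=\sqrt\rho\cdot\sqrt\rho\,h$, and use
$\sqrt r\le\sqrt\rho+|\sqrt\rho-\sqrt r|$.
\end{proof}

\begin{lemma}\label{lem:lsc}
At a fixed time, suppose that $(\rho_n,\rho_nu_n)\to(\rho,m)$ in $\mathcal D'(\Omega)$
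and that $\cE(\rho_n,u_n|\bar\rho,\bar u)$ is bounded. Put $u=m/\rho$ on $\{\rho>0\}$
and $u=0$ elsewhere. Then $m=\rho u$ and
$\cE(\rho,u|\bar\rho,\bar u)\le\liminf\cE(\rho_n,u_n|\bar\rho,\bar u)$.
\end{lemma}

\begin{proof}
Along a subsequence realizing the lower limit, $\sqrt{\rho_n}\to\sqrt\rho$ weakly in
$H^1_\loc$, strongly in $L^2_\loc$ and almost everywhere, and
$\sqrt{\rho_n}u_n\rightharpoonup\Lambda$ in $L^2_\loc$. Thus $m=\sqrt\rho\,\Lambda$, and
$\Lambda=\sqrt\rho\,u$ on $\{\rho>0\}$. Apply weak lower semicontinuity to the kinetic
terms on this set, and Fatou's lemma to $F$.
\end{proof}

\subsection{The approximate system}
Choose finite-dimensional spaces
$\cX_1\subset\cX_2\subset\dots\subset C_c^\infty(\Omega;\R^2)$ such that every test
field is a $C^1$ limit of elements of $\bigcup\cX_n$ supported in one compact set.

We first smooth the data. Let $a=\sqrt{\rho_0/\bar\rho_0}$. By \eqref{Z2} and the
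identity $\sqrt{\rho_0}(w_0-\bar w_0)=2\nu\sqrt{\bar\rho_0}\,\nabla a$, we have
$a-1\in H^1(\Omega)$. Cutting off $a-1$, mollifying, and multiplying by $1-\delta$, we
find $a_\delta>0$ with $a_\delta-1\in C_c^\infty$ and $a_\delta-a\to0$ in $H^1$ as
$\delta\to0$. Put $\rho_0^\delta=\bar\rho_0a_\delta^2$, and choose
$\zeta_0^\delta\in\bigcup\cX_n$ with
\[
\big\|\sqrt{\rho_0^\delta}\,\zeta_0^\delta-\sqrt{\rho_0}\,(v_0-\bar v_0)\big\|_2
\le\delta .
\]
Define $u_0^\delta$ through $v_0^\delta=\bar v_0+\zeta_0^\delta$. By \eqref{Z2} and the
embedding $H^1\subset L^2\cap L^{2\gamma}$,
\begin{equation}\label{data}
(\rho_0^\delta,\rho_0^\delta u_0^\delta)\to(\rho_0,\rho_0u_0)\ \text{ in }L^1_\loc,
\qquad
\cE(\rho_0^\delta,u_0^\delta|\bar\rho_0,\bar u_0)\to
\cE(\rho_0,u_0|\bar\rho_0,\bar u_0).
\end{equation}

For large $n$ we look for $\rho>0$ and $\zeta(t)\in\cX_n$, starting from
$(\rho_0^\delta,\zeta_0^\delta)$, such that
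\begin{equation}\label{Gal}
\left\{\begin{array}{l}
\rho_t+\dv(\rho v)=\nu\Delta\rho,\qquad v=\bar v+\zeta,\qquad u=v-\nu\nabla\ln\rho,\\[2mm]
\displaystyle\int_\Omega\big(\rho D_tv+\nabla p-\nu\dv(\rho\nabla u)
+\delta|\zeta|^4\zeta\big)\cdot\varphi\,dx=0\qquad\text{for all }\varphi\in\cX_n .
\end{array}\right.
\end{equation}
The first line is the exact mass equation $\rho_t+\dv(\rho u)=0$, so \eqref{weq} holds
exactly as well.

Given $\zeta\in C([0,\tau];\cX_n)$, the difference $\varrho=\rho-\bar\rho$ must solve
\[
\varrho_t+\dv(\varrho v)-\nu\Delta\varrho=-\dv(\bar\rho\zeta),
\qquad v\in L^\infty W^{4,\infty}.
\]
Linear parabolic theory gives $\varrho\in CH^3\cap C^1H^1$, Lipschitz with respect to
$\zeta$ on bounded sets. The maximum principle gives
$\rho\ge(\inf\rho_0^\delta)\exp(-\int_0^t\|\dv v\|_\infty)$. Hence the form
$\int\rho\,\varphi\cdot\psi$ is positive definite on $\cX_n$, and the second line of
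\eqref{Gal} expresses $\zeta_t$ as a locally Lipschitz function of
$(\zeta,\varrho)\in\cX_n\times H^3$. The contraction principle yields a local solution,
which continues as long as $\zeta$ is bounded. Its regularity justifies the computations
in the next two lemmas. The first is the relative entropy estimate of \cite{BNV}.

\begin{lemma}\label{lem:ent}
For a solution of \eqref{Gal}, the quantity $\cE=\cE(\rho,u|\bar\rho,\bar u)$ satisfies
\[
\frac{d\cE}{dt}+\nu\int_\Omega\rho|\nabla(u-\bar u)|^2+\delta\int_\Omega|\zeta|^6
\le C_\gamma A\,\cE .
\]
\end{lemma}

\begin{proof}
Let $\omega=w-\bar w$, $\xi=u-\bar u=\zeta-\omega$ and $\Pi=F'(\rho)-F'(\bar\rho)$.
Multiply \eqref{veq} and \eqref{weq} for the planar solution by $\rho/\bar\rho$, and
subtract them from \eqref{Gal} and \eqref{weq}. This gives
\begin{align*}
\rho D_t\zeta&=\nu\dv(\rho\nabla\xi)+\rho(\nabla\bar u\,\omega-\nabla\bar v\,\xi)
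-\rho\nabla\Pi-\delta|\zeta|^4\zeta\qquad\text{against }\cX_n,\\
\rho D_t\omega&=-\nu\dv(\rho\nabla\xi^T)-\rho(\nabla\bar u^T\omega+\nabla\bar w\,\xi).
\end{align*}
As $F(\cdot|\cdot)$ is homogeneous of degree $\gamma$, the two mass equations give
$(\partial_t+\bar u\cdot\nabla)F(\rho|\bar\rho)
=-\gamma F(\rho|\bar\rho)\dv\bar u-\Pi\dv(\rho\xi)$. Thus
\[
\frac d{dt}\int F(\rho|\bar\rho)=\int\rho\,\xi\cdot\nabla\Pi
-(\gamma-1)\int F(\rho|\bar\rho)\dv\bar u .
\]
Test the first equation with $\zeta$ and the second with $\omega$, and add the three
identities. Since $\nabla\omega$ is symmetric, the viscous terms sum to
$-\nu\int\rho|\nabla\xi|^2$. The terms containing $\nabla\bar u$, $\nabla\bar v$ or
$\nabla\bar w$ are at most $C_\gamma A\cE$. The terms containing $\Pi$ sum to
$-\int\rho\,\omega\cdot\nabla\Pi$. With $z=\rho/\bar\rho$ we have
$\omega=\nu\nabla\ln z$ and
$\nu\nabla\Pi=p'(\rho)\omega+(p'(\rho)-p'(\bar\rho))\bar w$, so
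\[
\rho\,\omega\cdot\nabla\Pi=\nu^{-1}\rho p'(\rho)|\omega|^2
+(\gamma-1)\bar\rho^{\,\gamma}\,\bar w\cdot\nabla F(z|1).
\]
An integration by parts completes the proof:
\[
-\int\rho\,\omega\cdot\nabla\Pi\le(\gamma-1)\int F(\rho|\bar\rho)
\big(\dv\bar w+\gamma\nu|\nabla\ln\bar\rho|^2\big)\le C_\gamma A\cE .\qedhere
\]
\end{proof}

The second lemma is an elementary case of the theory of Aronson and Serrin \cite{AS}.

\begin{lemma}\label{lem:rho}
For $t\le T$, a solution of \eqref{Gal} satisfies $C_\delta^{-1}\le\rho\le C_\delta$,
with $C_\delta$ independent of $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ent}, $\zeta$ is bounded in $L^6_{t,x}$ independently of $n$. The heat
kernel $\Gamma$ of $\partial_t-\nu\Delta$ on $\Omega$ satisfies
$\|\Gamma(t)\|_q+\sqrt t\,\|\nabla\Gamma(t)\|_q\le Ct^{1/q-1}$ for $t\le T$. Hence
$\Gamma\in L^1\cap L^{3/2}$ and $\nabla\Gamma\in L^1\cap L^{6/5}$ on
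$(0,T)\times\Omega$. For $s\le t\le s+\tau$, Duhamel's formula gives
\[
\|\rho(t)\|_\infty\le\|\rho(s)\|_\infty+
\Big(\|\nabla\Gamma\|_{L^1((0,\tau)\times\Omega)}\|\bar v\|_{L^\infty_{t,x}}
+\|\nabla\Gamma\|_{L^{6/5}((0,\tau)\times\Omega)}\|\zeta\|_{L^6_{t,x}}\Big)
\sup_{[s,t]}\|\rho\|_\infty .
\]
The bracket is at most $\frac12$ for some $\tau$ independent of $n$, and iteration gives
the upper bound. Next,
\[
(\partial_t-\nu\Delta)\ln\rho=\nu|\nabla\ln\rho|^2-v\cdot\nabla\ln\rho-\dv v
\ge-\frac{|v|^2}{4\nu}-\dv v .
\]
So $\ln\rho\ge\inf\ln\rho_0^\delta-\frac1{4\nu}\Gamma*|v|^2-|\nabla\Gamma|*|v|$, with
convolutions in space and time. Both convolutions are bounded by H\"older's inequality.
\end{proof}

The two lemmas bound $\|\zeta(t)\|_2$, so the solution of \eqref{Gal} is global.

\subsection{Proof of Theorem~\ref{thm1}}
Write $f=\delta|\zeta|^4\zeta$. By Lemmas~\ref{lem:ent} and~\ref{lem:Z}, the following
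bounds hold uniformly in $n$ and $\delta$:
\begin{equation}\label{B}
\sqrt\rho\in L^\infty H^1_\loc,\qquad \sqrt\rho\,u\in L^\infty L^2_\loc,\qquad
\sqrt\rho\,\nabla u\in L^2L^2_\loc,\qquad \|f\|_{L^{6/5}_{t,x}}\le C\delta^{1/6}.
\end{equation}
So $\rho$ is bounded in $L^\infty L^q_\loc$ for all $q<\infty$, and $\nabla\rho$ and
$\rho u$ are bounded in $L^\infty L^{3/2}_\loc$. By the mass equation and the
Aubin-Lions lemma \cite{Si}, the densities are precompact in $CL^q_\loc$ for all
$q<\infty$.

\medskip
\underline{Step 1}. The limit $n\to\infty$.

Fix $\delta$. By Lemma~\ref{lem:rho}, along a subsequence $\rho_n\to\rho$ as above,
$u_n\rightharpoonup u$ in $L^2H^1_\loc$ and $v_n\rightharpoonup v$ in $L^6_\loc$.
Moreover $u_n$ and $v_n$ are bounded in $L^\infty L^2_\loc$. For each
$\varphi\in\bigcup\cX_n$, \eqref{Gal} and \eqref{B} bound
$\frac d{dt}\int\rho_nv_n\cdot\varphi$ in $L^{6/5}(0,T)$. By the Arzel\`a-Ascoli
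theorem, $\rho_nv_n\to\rho v$ weakly in $L^2_\loc(\Omega)$ uniformly in time, hence in
$CH^{-1}_\loc$. Therefore $\rho_nv_n\otimes u_n\to\rho v\otimes u$ in distributions.

The other terms of \eqref{Gal} pass to the limit directly. We obtain the mass equation,
the relation $v=u+\nu\nabla\ln\rho$, and \eqref{veq} with the extra force $-f$. Here $f$
is the weak limit of $f_n$, which we do not need to identify. Subtracting \eqref{weq},
\begin{equation}\label{NSf}
(\rho u)_t+\dv(\rho u\otimes u-2\nu\rho\,\D u)=-\nabla p-f .
\end{equation}
The limit attains the data $(\rho_0^\delta,u_0^\delta)$ and retains \eqref{B} and the
bounds of Lemma~\ref{lem:rho}. By Lemmas~\ref{lem:ent} and~\ref{lem:lsc}, it satisfies
\eqref{WS} with these data.

\medskip
\underline{Step 2}. Renormalization for fixed $\delta$.

We have $u\in L^\infty L^2_\loc\cap L^2H^1_\loc\subset L^4_\loc$, hence
$\nu\nabla\rho=\rho(v-u)\in L^4_\loc$ and
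$\rho_t=-\rho\dv u-u\cdot\nabla\rho\in L^2_\loc$. Thus $\rho$ and $1/\rho$ belong to
$L^\infty\cap H^1_\loc$ as functions of $(t,x)$. Such functions can multiply, with the
Leibniz rule, any equation whose space-time flux is in $L^2_\loc$ and whose source is in
$L^1_\loc$. Multiplying \eqref{NSf} by $1/\rho$,
\[
u_t-2\nu\dv\D u=-u\cdot\nabla u+2\,\D u\,w-\rho^{-1}(\nabla p+f)\in L^1_\loc .
\]
Let $\phi\in C_c^\infty(\R^2)$. Mollify this equation in $(t,x)$ and multiply it by
$\phi'$ evaluated at the mollified velocity. The mollifications converge to $u$ in
$L^2H^1_\loc$, so we can pass to the limit. After multiplying back by $\rho$,
\begin{equation}\label{ren}
(\rho\phi(u))_t+\dv\big(\rho\phi(u)u-2\nu\rho\,\D u\,\phi'(u)\big)
+\phi'(u)\cdot(\nabla p+f)=-2\nu\rho\,\D u:\phi''(u)\nabla u .
\end{equation}
With $\cT=\sqrt\rho\,\nabla u$ we also have
\begin{equation}\label{renT}
\nabla(\rho\phi(u))=\sqrt\rho\,\cT^T\phi'(u)+2\sqrt\rho\,\phi(u)\nabla\sqrt\rho .
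\end{equation}

\underline{Step 3}. The limit $\delta\to0$.

This step follows \cite{LV}. Denote the solutions of Step 1 by $(\rho_\delta,u_\delta)$.
By \eqref{B}, \eqref{T} and \eqref{NSf}, $\rho_\delta u_\delta$ is bounded in
$L^2W^{1,1}_\loc$ and its time derivative is bounded in $L^{6/5}H^{-3}_\loc$. So, along
a subsequence, $(\rho_\delta,\rho_\delta u_\delta)$ converges in $L^1_\loc$, almost
everywhere, and in $C([0,T];\mathcal D')$. By Lemma~\ref{lem:lsc} and \eqref{data}, the
limit has the form $(\rho,\rho u)$, attains the data, and satisfies \eqref{WS} for every
$t$. We may also assume that $\cT_\delta\rightharpoonup\cT$ and
$\nabla\sqrt{\rho_\delta}\rightharpoonup\nabla\sqrt\rho$ in $L^2_\loc$.

Since $u_\delta\to u$ almost everywhere on $\{\rho>0\}$, for $\alpha>0$ and bounded
continuous $\beta$ we have
\[
\rho_\delta^\alpha\beta(u_\delta)\to\rho^\alpha\beta(u)\qquad
\text{almost everywhere, and in }L^q_\loc\text{ for all }q<\infty .
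\]
Recall that $\nabla p=2\gamma\rho^{\gamma-1/2}\nabla\sqrt\rho$. Apart from the force,
which tends to zero, every term in \eqref{renT} and on the left of \eqref{ren} is built
from one such factor and at most one factor $\cT_\delta$ or $\nabla\sqrt{\rho_\delta}$.
All these terms converge in distributions. Hence the limit satisfies \eqref{renT}. By
\eqref{B}, the left side of \eqref{ren} for the limit, with $f=0$, has mass at most
$C\|\phi''\|_\infty$ on each compact set.

Take $\phi(u)=u_i\chi(u/R)$, where $\chi\in C_c^\infty(\R^2)$ equals one near zero, and
let $R\to\infty$. Then $|\phi(u)|\le C|u|$, $\phi'$ is bounded, and
$\|\phi''\|_\infty\le C/R$. Dominated convergence gives \eqref{T} and the momentum
equation. The mass equation passes to the limit directly.

Finally, \eqref{Z1} for the vector $(v,w)\in\R^4$ and the triangle inequality give
\[
\cE(\rho,u|\tilde\rho,\tilde u)\le
C\big(\cE(\rho,u|\bar\rho,\bar u)+\cE(\bar\rho,\bar u|\tilde\rho,\tilde u)\big)\le C(T).
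\]
Theorem~\ref{thm1} is proved.\qed

\section{The vanishing viscosity limit}\label{sec:limit}

After the reflection $(x_1,u_1)\mapsto(-x_1,-u_1)$ if necessary, we may assume that
$\rho_-<\rho_+$. Let $\mu=2\nu\le1$. Constants $C$ have the dependence stated in
Theorem~\ref{thm2}. In the first two subsections only the planar solution appears, and
we write $x,\rho,u,h,u_\pm$ for $x_1,\bar\rho,\bar u_1,\bar h_1,u_{1,\pm}$.

\subsection{The 1-D uniform-in-$\nu$ estimate}
By \eqref{RH}, the mass flux $c=\rho_\pm(u_\pm-\sigma)$ satisfies
$[u]=c[1/\rho]=-[p]/c$. So $c>0$ and
$\gamma\rho_-^{\gamma+1}\le c^2\le\gamma\rho_+^{\gamma+1}$. For
$\lambda\in[\rho_-,\rho_+]$ put
\[
k(\lambda)=u_-+\frac{\rho_-^\gamma-\lambda^\gamma}{c},\qquad
g(\lambda)=\frac c{\rho_-}-\frac c\lambda+\frac{\rho_-^\gamma-\lambda^\gamma}{c}.
\]
Then $k(\rho_\pm)=u_\pm$ and $g(\rho_\pm)=0$. Since $g''\le-2c\rho_+^{-3}$,
\begin{equation}\label{g}
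g(\lambda)\ge c\rho_+^{-3}(\lambda-\rho_-)(\rho_+-\lambda).
\end{equation}
Introduce the mass coordinate by $dy=\rho\,dx-\rho u\,dt$ and $y(0,0)=0$. In the
variables $(t,y)$ we have $h=u+\mu\rho_y$, and \eqref{1D} becomes
\begin{equation}\label{Lag}
(1/\rho)_t=h_y-\mu\rho_{yy},\qquad h_t+p_y=0 .
\end{equation}

For each $\lambda\in[\rho_-,\rho_+]$, define $Y(t,\lambda)$ by
\begin{equation}\label{ODE}
Y_t=-c\Big(\frac{\rho(t,Y)}{\lambda}\Big)^{\gamma+1},\qquad
Y(0,\lambda)=\mu(\lambda-\rho_-).
\end{equation}
On $[0,T]$ the right side is bounded and $C^1$, so $Y$ exists globally and is $C^1$.
Differentiating in $\lambda$,
\[
(Y_\lambda)_t=-c\lambda^{-\gamma-1}(\rho^{\gamma+1})_y\,Y_\lambda
+c(\gamma+1)\lambda^{-\gamma-2}\rho^{\gamma+1}.
\]
The source and the initial value are positive, so $Y_\lambda>0$. Let $r(t,\cdot)$ be the
inverse of $Y(t,\cdot)$, extended by $\rho_-$ on the left and by $\rho_+$ on the right.
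Then $r$ is Lipschitz on $[0,T]\times\R$, and almost everywhere
\begin{equation}\label{r}
r_y\ge0,\qquad r_t=cz^{\gamma+1}r_y,\qquad\text{where }z=\rho/r .
\end{equation}
Up to an additive constant, the functional of \cite{MY} at this profile is
\[
\Phi(t)=\int_\R W\,dy+\frac{\gamma\mu}{(\gamma+1)c}\int_{\rho_-}^{\rho_+}
G\Big(\frac{g(\lambda)Y_\lambda}{\mu}\Big)d\lambda,\qquad
W=\frac{\eta(\rho,h|r,k(r))}{\rho\,r^\gamma},\qquad G(s)=s-\ln s .
\]
The second integral converges by \eqref{g}.

\begin{proposition}\label{prop:Phi}
The function $\Phi$ is nonincreasing.
\end{proposition}

\begin{proof}
Adding the same constant to $h$ and $k$ changes neither \eqref{Lag} nor $W$. We may
therefore assume that $k(r)=-r^\gamma/c$. Then
\[
W=\frac e{r^\gamma}+\Big(\frac1\rho+\frac hc\Big)+\frac{r^\gamma}{2c^2}
-\frac{\gamma}{(\gamma-1)r},\qquad e=\frac{h^2}2+\frac{\rho^{\gamma-1}}{\gamma-1},
\]
and \eqref{Lag} gives
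\[
e_t+(ph)_y=\mu p\rho_{yy},\qquad
\Big(\frac1\rho+\frac hc\Big)_t+\Big(\frac pc-h\Big)_y=-\mu\rho_{yy}.
\]
Define the flux
$q=r^{-\gamma}ph+p/c-h-r^\gamma/c=(z^\gamma-1)(h-k(r))$, which vanishes as
$y\to\pm\infty$. With $\partial_r$ taken at fixed $(\rho,h)$,
\begin{equation}\label{Wt}
W_t+q_y=r_t\,\partial_rW+r_y\,\partial_rq+\mu(z^\gamma-1)\rho_{yy}.
\end{equation}
In terms of $H=-ch/r^\gamma$ and $M=\gamma r^{\gamma+1}/c^2$,
\[
r^2\partial_rW=\frac M2(1-H^2)+\frac\gamma{\gamma-1}(1-z^{\gamma-1}),\qquad
r^2\partial_rq=cM(z^\gamma H-1),\qquad r^2g'(r)=c(1-M).
\]
Since $\rho_y=rz_y+zr_y$, the viscous term in \eqref{Wt} has the integral
\begin{equation}\label{visc}
\mu\int(z^\gamma-1)\rho_{yy}\,dy=-\gamma\mu\int rz^{\gamma-1}z_y^2\,dy
-\frac{\gamma\mu}{\gamma+1}\int(z^{\gamma+1})_y\,r_y\,dy .
\end{equation}

We turn to the second part of $\Phi$. From $Y_t=-cz^{\gamma+1}(t,Y)$ we get
$Y_{\lambda t}=-c(z^{\gamma+1})_yY_\lambda$. Integrate by parts using $g(\rho_\pm)=0$,
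substitute $d\lambda=r_y\,dy$, and subtract $c\int g'(r)r_y\,dy=0$. This gives
\begin{equation}\label{cost}
\mu\frac d{dt}\int G\Big(\frac{gY_\lambda}\mu\Big)d\lambda
=\int\Big(-g'Y_t-\mu\frac{Y_{\lambda t}}{Y_\lambda}\Big)d\lambda
=c\int\Big(g'(r)(z^{\gamma+1}-1)+\mu(z^{\gamma+1})_y\Big)r_y\,dy .
\end{equation}
In $\Phi'$, the last terms of \eqref{visc} and \eqref{cost} cancel. By \eqref{r} and
\eqref{Wt}, we are left with
\[
\Phi'=-\gamma\mu\int rz^{\gamma-1}z_y^2\,dy+\int\frac{c\,r_y}{r^2}\,I\,dy,
\]
where
\begin{align*}
I&=z^{\gamma+1}\Big(\frac M2(1-H^2)+\frac\gamma{\gamma-1}(1-z^{\gamma-1})\Big)
+M(z^\gamma H-1)+\frac\gamma{\gamma+1}(1-M)(z^{\gamma+1}-1)\\
&=-\frac M2z^{\gamma-1}(zH-1)^2
-\frac M2\Big(\frac{\gamma-1}{\gamma+1}z^{\gamma+1}+\frac2{\gamma+1}-z^{\gamma-1}\Big)
-\frac{2\gamma^2}{\gamma^2-1}
\Big(\frac{\gamma+1}{2\gamma}z^{2\gamma}+\frac{\gamma-1}{2\gamma}-z^{\gamma+1}\Big).
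\end{align*}
The last two brackets are nonnegative by the weighted arithmetic-geometric mean
inequality. Hence $I\le0$.
\end{proof}

\subsection{The position of the shock}
We return to Eulerian coordinates and restore the second component of
$\bar h=(h,\bar u_2)$.

\begin{proposition}\label{prop:1D}
Let $E=\mu+\int_\R\eta(\bar\rho_0,\bar h_0|\hat\rho,\hat u)\,dx$. For $t\le T$,
\[
\int_\R\eta\big(\bar\rho,\bar h\,\big|\,(\hat\rho,\hat u)(x-\sigma t)\big)\,dx
\le C\big(E+\eps\sqrt E\big).
\]
\end{proposition}

\begin{proof}
Multiplying \eqref{1Db} by $\bar u_2$, we find
\begin{equation}\label{u2}
\frac12\frac d{dt}\int\rho\bar u_2^2\,dx+\nu\int\rho\bar u_{2,x}^2\,dx=0 .
\end{equation}
So it is enough to treat the first component.

\underline{Step 1}. Comparison with a shifted shock.

At $t=0$, $(r,k(r))$ equals $(\hat\rho,\hat u_1)$ outside an interval of mass $\mu\eps$.
On that interval, Lemma~\ref{lem:Z} gives
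\[
\eta(\rho,h|r,k(r))\le C\big(1+\eta(\rho,h|\hat\rho,\hat u_1)\big)
\le C\big(\rho+\eta(\rho,h|\hat\rho,\hat u_1)\big).
\]
Also $Y_\lambda(0,\cdot)=\mu$, and $\int G(g)\,d\lambda\le C$ by \eqref{g}. Hence
$\Phi(0)\le CE$. Since $G(s)\ge s/2$, Proposition~\ref{prop:Phi} yields
\[
\int_\R\big(\eta(\rho,h|r,k(r))+\rho g(r)\big)dx\le CE\qquad\text{for all }t\ge0 .
\]
Let $X(t)$ be the Eulerian position of the level $r=\frac12(\rho_-+\rho_+)$, and write
$(\hat\rho^X,\hat u^X)=(\hat\rho,\hat u_1)(x-X(t))$. Then $\hat u^X=k(\hat\rho^X)$. By
\eqref{g} and \eqref{Z3},
\[
|Z(r,k(r))-Z(\hat\rho^X,\hat u^X)|^2\le C|r-\hat\rho^X|^2\le Cg(r)
\le C\big(\rho g(r)+\eta(\rho,h|r,k(r))\big).
\]
So \eqref{Z1} and the triangle inequality give
\begin{equation}\label{shifted}
\int_\R\eta(\rho,h|\hat\rho^X,\hat u^X)\,dx\le CE .
\end{equation}

\underline{Step 2}. Removal of the shift.

As in \cite{KV,CCVW}, we use conservation of mass. The function $X$ is continuous, so
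$d=\sup_{t\le T}|X(t)-\sigma t|$ is finite. Put $L=1+|\sigma|T+d$ and
$\varphi(x)=\chi(x/L)$, where $\chi\in C_c^\infty(-2,2)$ equals one on $[-1,1]$. Test
with $\varphi$ both the equation $\rho_t+(\rho h)_x=\mu\rho_{xx}$ and the mass equation
of the shock, and subtract. The shocks at $X(t)$ and at $\sigma t$ agree and are locally
constant on the support of $\varphi'$. Therefore
\[
\eps(X(t)-\sigma t)=\int\varphi(\rho-\hat\rho^X)\,dx-\int\varphi(\rho_0-\hat\rho)\,dx
-\int_0^t\!\!\int\Big(\varphi'(\rho h-\hat\rho^X\hat u^X)
+\mu\varphi''(\rho-\hat\rho^X)\Big)dx\,d\tau .
\]
By \eqref{Z3}, \eqref{shifted} and the Cauchy-Schwarz inequality,
$\eps d\le C(E+\sqrt{EL})$. Multiplying by $\eps$ and using Young's inequality, we get
$\eps^2d\le C(E+\eps\sqrt E)$. In the variables $Z$, the squared $L^2$ distance between
the two shocks is at most $C\eps^2d$. The result follows from \eqref{shifted} and
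\eqref{Z1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
The following bound is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:poly}
Assume \eqref{H1} and \eqref{H2}. There is an integer $j_0=j_0(\gamma,N)$ such that, for
each $T$ and all sufficiently small $\nu$,
\[
\sup_{[0,T]\times\R}\Big(\bar\rho^\nu+\frac1{\bar\rho^\nu}+|\bar h^\nu|\Big)
+\int_0^TA\,dt\le\nu^{-j_0}.
\]
\end{proposition}

Take $j=j_0+1$. Since $h=v+w$, we have
$\int_\Omega\eta(\rho,h|\bar\rho,\bar h)\,dx\le2\cE(\rho,u|\bar\rho,\bar u)$. By
\eqref{Z1}, \eqref{WS} and \eqref{H3},
\[
\sup_{t\le T}\big\|Z(\rho^\nu,h^\nu)-Z(\bar\rho^\nu,\bar h^\nu)\big\|_{L^2(\Omega)}^2
\le C\nu^{-3j_0}\exp\big(C_\gamma\nu^{-j_0}-\nu^{-j}\big)\longrightarrow0 .
\]
By \eqref{H1}, the quantity $E$ of Proposition~\ref{prop:1D} has upper limit $E_0$. That
proposition, \eqref{Z1} and the triangle inequality now give \eqref{main1}.

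By \eqref{main1} and Lemma~\ref{lem:Z}, $\sqrt{\rho^\nu}$ is bounded in
$L^{2\gamma}_\loc$ and $\sqrt{\rho^\nu}h^\nu$ is bounded in $L^2_\loc$. This gives the
first two limits in \eqref{main2}. The third follows because
$\sqrt{\rho^\nu}(h^\nu-u^\nu)=4\nu\nabla\sqrt{\rho^\nu}\to0$ in $H^{-1}_\loc$.

By \eqref{Z2}, $\eta(\rho,h|\hat\rho,\hat u)$ is comparable to
\[
|\Lambda-s\hat u|^2+|s-\sqrt{\hat\rho}|^2+|s-\sqrt{\hat\rho}|^{2\gamma},
\qquad (s,\Lambda)=(\sqrt\rho,\sqrt\rho\,h).
\]
This expression is convex in $(s,\Lambda)$. Its integral over $J\times\Omega$ is
therefore weakly lower semicontinuous for every interval $J\subset[0,T]$. By
\eqref{main1}, the integral at the limit is at most $C|J|(E_0+\eps\sqrt{E_0})$. Lebesgue
differentiation and \eqref{Z2} give \eqref{main3}.\qed

\appendix
\section{Polynomial bounds for the planar strong solution}\label{app}

We prove Proposition~\ref{prop:poly}, with the abbreviations $x,\rho,u,h$ of
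Section~\ref{sec:limit}. The operators $D_t=\partial_t+u\partial_x$ and
$\partial_y=\rho^{-1}\partial_x$ commute. Take $\nu$ so small that $E\le E_0+1$. Here $C$
may also depend on $E_0$, $N$ and $(\tilde\rho,\tilde u)$. The letter $P$ denotes any
quantity $C\nu^{-i}$ whose exponent $i$ depends only on $\gamma$ and $N$. Such a quantity
is at most $\nu^{-i-1}$ for small $\nu$.

\medskip
\underline{\textbf{Step 1: Lower bound on the density}.}
We use the active potential $\Sigma=\mu\rho^2u_y-p$ of \cite{CDNP}. From
$D_tu=\Sigma_y$ and $\mu D_t\rho=-(\Sigma+p)$ we obtain
\[
D_t\Sigma=\mu\rho^2\Sigma_{yy}
-\frac{(\Sigma+p)\big(2\Sigma+(2-\gamma)p\big)}{\mu\rho}.
\]
By Definition~\ref{def:data}, $\Sigma\le0$ at $t=0$. Also $\Sigma\to-p(\rho_\pm)$ as
$x\to\pm\infty$, uniformly for $t\le T$. At a positive maximum the left side would be
nonnegative and the right side negative. Thus $\Sigma\le0$. It follows that
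$D_t(\rho^{1-\gamma})\le(\gamma-1)/\mu$, and \eqref{H2} gives $1/\rho\le P$.

\medskip
\underline{\textbf{Step 2: Energy and upper bound on the density}.}
Let $\tilde\eta=\eta(\rho,u|\tilde\rho,\tilde u_1)$. As in \cite{MV}, \eqref{1D} gives
\[
\frac d{dt}\int\tilde\eta\,dx+\mu\int\rho u_x^2\,dx
=\int_{-1}^1\Big(\big(\mu\rho u_x-\rho u(u-\tilde u_1)-p+p(\tilde\rho)\big)\tilde u_{1,x}
-(\rho u-\tilde\rho\tilde u_1)F'(\tilde\rho)_x\Big)dx .
\]
By Lemma~\ref{lem:Z}, $\rho+p+\rho u^2\le C(1+\tilde\eta)$. So the right side is at most
$\frac\mu2\int\rho u_x^2+C+C\int\tilde\eta$. By \eqref{H1} and Gronwall's inequality,
\[
\sup_{t\le T}\int\tilde\eta\,dx+\mu\int_0^T\!\!\int\rho u_x^2\,dx\,dt\le C .
\]
Proposition~\ref{prop:1D} and \eqref{Z1} give $\|\sqrt\rho\,(h-\tilde u_1)\|_2\le C$.
Hence $2\mu\|(\sqrt\rho)_x\|_2=\|\sqrt\rho\,(h-u)\|_2\le C$. So
$\|\sqrt\rho-\sqrt{\tilde\rho}\|_{H^1}\le P$, and $\rho\le P$. Together with Step 1 and
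\eqref{u2}, this shows
\begin{equation}\label{A1}
\sup_{t\le T}\big(\|\bar u-\tilde u\|_2+\|\rho_x\|_2\big)
+\int_0^T\|\bar u_x\|_2^2\,dt\le P .
\end{equation}

\underline{\textbf{Step 3: The velocity}.}
Let $(f,m)$ be $(u,\mu)$ or $(\bar u_2,\nu)$. Then $f_t-mf_{xx}=R$, where
\[
R=\big(m(\ln\rho)_x-u\big)f_x-F'(\rho)_x,
\]
and the last term is absent for $\bar u_2$. By \eqref{A1},
$\|R\|_2\le P(1+\|f_x\|_2+\|f_x\|_\infty)$. Multiply the equation by $-2f_{xx}$ and use
$\|f_x\|_\infty^2\le\|f_x\|_2\|f_{xx}\|_2$:
\[
\frac d{dt}\|f_x\|_2^2+m\|f_{xx}\|_2^2\le\frac1m\|R\|_2^2
\le P\big(1+\|f_x\|_2^2\big)+\frac m2\|f_{xx}\|_2^2 .
\]
We integrate in time and bound the right side by \eqref{A1}, so that no exponential
factor appears. With \eqref{H2}, this gives
$\sup_{t\le T}\|f_x\|_2^2+\int_0^T\|f_{xx}\|_2^2\,dt\le P$. Consequently
\begin{equation}\label{A2}
\sup_{t\le T}\|\bar u\|_\infty+\int_0^T\|\bar u_x\|_\infty\,dt\le P .
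\end{equation}

\underline{\textbf{Step 4: The effective velocity}.}
As in \cite{Ha}, the second equation of \eqref{Lag} is a damped transport equation:
\[
D_th+\alpha h=\alpha u,\qquad \alpha=p'(\rho)/\mu>0 .
\]
By \eqref{H2} and \eqref{A2}, $|h|\le P$. Therefore
$|\rho_y|=|h-u|/\mu\le P$ and $\alpha+|\alpha_y|\le P$. Differentiating in $y$,
\[
D_th_y+\alpha h_y=\alpha u_y-\alpha_y(h-u).
\]
Integration along particle paths, with \eqref{H2} and \eqref{A2}, gives $|h_y|\le P$ and
hence $|h_x|\le P$. Since $\bar w=(\frac12(h-u),0)$ and
$\bar v=(\frac12(h+u),\bar u_2)$, we conclude that $\int_0^TA\,dt\le P$.\qed

\end{document}
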